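\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\dih}[1]{\operatorname{Dih}_{#1}}
\newcommand{\dic}[1]{\operatorname{Dic}_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{A short proof of the classification of the finite subgroups of the sphere braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{Let $n\geq 3$. We give a short proof of the theorem of Gon\c{c}alves and Guaschi that describes the maximal finite subgroups of the sphere braid group $B_n(\St)$, and we recover their count of the conjugacy classes of finite subgroups. The original proof rests on Kerckhoff's solution of the Nielsen realisation problem and on a theorem of Stukow. We assume neither. Instead, we sum the lengths of arcs over the finite group, and we deduce from one inequality for quadrilaterals that the short arcs form an invariant connected graph in the sphere. It follows that the group lies in $\SU$, and it remains only to count orbits.}
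\end{abstract}

\section{Introduction}\label{sec:intro}

Let $D_n(\St)$ be the space of $n$-element subsets of the $2$-sphere. Its fundamental group is the \emph{sphere braid group} $B_n(\St)$, for which Fadell and Van Buskirk gave a presentation~\cite{FvB}. Unlike Artin's braid groups of the plane, these groups have torsion. The orders of the torsion elements were found by Gillette and Van Buskirk~\cite{GVB}, and the elements themselves by Murasugi~\cite{M}.

We assume throughout that $n\geq 3$, and that all homeomorphisms preserve orientation. For $X\in D_n(\St)$, let $\MM_X$ be the mapping class group of the pair $(\St,X)$, the points of $X$ being allowed to permute. There is a central extension (see \cite[Chapter~4]{Bi} or \cite[Section~9.1]{FM}):
\begin{equation}\label{eq:mcg}
1\longrightarrow \langle\Delta_n\rangle \longrightarrow \pi_1(D_n(\St),X)\stackrel{p}{\longrightarrow} \MM_X\longrightarrow 1.
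\end{equation}
If $(f_t)$ is an isotopy of $\St$ that starts at the identity and satisfies $f_1(X)=X$, then $p$ sends the braid $(f_t(X))$ to the class of $f_1$. We compose loops from right to left. The \emph{full twist} $\Delta_n$ is the braid traced out by a rotation through $2\pi$, and it has order~$2$.

The finite subgroups of $B_n(\St)$ were classified by Gon\c{c}alves and Guaschi. We write $\dic{4m}$ for the dicyclic group of order $4m$, and $T^*$, $O^*$ and $I^*$ for the binary tetrahedral, octahedral and icosahedral groups.

\begin{thm}[\cite{GG}]\label{th:main}
Let $n\geq 3$. A group is isomorphic to a maximal finite subgroup of $B_n(\St)$ if and only if it is isomorphic to one of the following:
\begin{enumerate}[(a)]
\item $\Z_{2(n-1)}$, provided $n\geq 5$.
\item $\dic{4n}$.
\item $\dic{4(n-2)}$, provided $n=5$ or $n\geq 7$.
\item $T^*$, provided $n\equiv 4 \bmod 6$.
\item $O^*$, provided $n\equiv 0,2\bmod 6$.
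\item $I^*$, provided $n\equiv 0,2,12,20\bmod 30$.
\end{enumerate}
\end{thm}

They also determined the conjugacy classes.

\begin{prop}[\cite{GG}]\label{prop:conj}
Isomorphic finite subgroups of $B_n(\St)$ are conjugate, unless $n$ is even and their isomorphism type is $\Z_4$, or $\dic{4m}$ where $m\geq 2$ divides $\frac n2$ or $\frac{n-2}{2}$. Each of these exceptional types gives exactly two conjugacy classes. In particular, isomorphic maximal finite subgroups are conjugate.
\end{prop}

In~\cite{GG}, these results are obtained by computing presentations for the preimages under $p$ of the maximal finite subgroups of $\MM_X$. The latter were found by Stukow~\cite{S}, whose starting point is the following case of Kerckhoff's Nielsen realisation theorem~\cite{K}. This is where the difficulty lies.

\begin{thm}\label{th:real}
Let $H$ be a finite subgroup of $\MM_X$. Then there is a homeomorphism $\psi$ of $\St$ such that every element of $H$ is represented by $\psi^{-1}r\psi$ for some rotation $r$ that preserves $\psi(X)$.
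\end{thm}

Kerckhoff's proof uses the convexity of length functions along earthquake paths in Teichm\"uller space. Other convexity proofs are due to Wolpert~\cite{W}, to Bestvina, Bromberg, Fujiwara and Souto~\cite{BBFS}, and, for punctured surfaces, to Ishibashi~\cite{Is}, who works with cluster variables. Closest to our argument is that of Hensel, Osajda and Przytycki~\cite{HOP}. They construct dismantling projections on the arc graph, apply Polat's fixed clique theorem to obtain an invariant system of disjoint arcs, and then enlarge this system by induction until it fills the surface. They also point out a route via the structure theory of virtually free groups.

We obtain an invariant filling system of arcs in one step, by writing it down. Sum the lengths of arcs over $H$, and keep those arcs that cannot be replaced by a path made up of two shorter ones. The resulting graph is invariant and connected by its very definition, and a four-line argument shows that its edges do not cross. No Teichm\"uller space, convexity or fixed point theorem is involved.

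\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The results that we use without proof are the sequence~\eqref{eq:mcg}, the list of finite rotation groups, the uniformisation theorem for the sphere, and textbook facts about arcs on surfaces, notably the Alexander method.
\item The ingredients of the construction are known. Summing lengths over the group goes back to~\cite{K}. Inequality~\eqref{eq:quad} below is the usual cut-and-paste inequality for crossing geodesics (compare~\cite{FHS}), and is a strict form of Kalmanson's condition~\cite{Ka}. Our rule for selecting arcs is the one that defines Toussaint's \emph{relative neighbourhood graph} of a finite set in the Euclidean plane~\cite{T}. We have not found this combination in the literature.
\item The deformation and counting of orbits in Section~\ref{sec:class} is a condensed form of Stukow's argument~\cite{S}. The braids traced out by rotations are described in~\cite[Section~3.2]{GG}. Regarding them as elements of $\SU$ makes presentations unnecessary.
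\end{enumerate}
\end{rems}

In Section~\ref{sec:class}, we deduce Theorem~\ref{th:main} and Proposition~\ref{prop:conj} from Theorem~\ref{th:real}. We prove Theorem~\ref{th:real} in Section~\ref{sec:real}, which is independent of Section~\ref{sec:class}.

\section{The classification of the maximal finite subgroups of $B_n(\St)$}\label{sec:class}

We identify $\St$ with $\mathbb{C}\cup\{\infty\}$. Let $R$ be a finite subgroup of $\SO$, and let $R^*$ be its preimage in $\SU$. We call a point of $\St$ \emph{special} if its stabiliser in $R$ is non-trivial. Up to conjugacy, the non-trivial groups $R$ are as follows (see~\cite{Co}), where $m\geq 2$.
\begin{center}
\begin{tabular}{l|l|l}
$R$ & $R^*$ & special orbits\\ \hline
$C_m=\langle z\mapsto e^{2\pi i/m}z\rangle$ & $\Z_{2m}$ & $\{0\}$, $\{\infty\}$\\
$\dih{2m}=\langle C_m,\ z\mapsto 1/z\rangle$ & $\dic{4m}$ & $\{0,\infty\}$, $\{z^m=1\}$, $\{z^m=-1\}$\\
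$T\cong A_4$ & $T^*$ & of sizes $4,4,6$\\
$O\cong S_4$ & $O^*$ & of sizes $6,8,12$\\
$I\cong A_5$ & $I^*$ & of sizes $12,20,30$
\end{tabular}
\end{center}
The group $T$ has index $2$ in $O$, and its special points form the $O$-orbits of sizes $6$ and $8$.

\begin{rems}\label{rem:su2}
Suppose that $R$ preserves $X\in D_n(\St)$.
\begin{enumerate}[(a)]
\item The map $\SU/R^*\to D_n(\St)$ given by $kR^*\mapsto kX$ induces a homomorphism $\theta\colon R^*\to\pi_1(D_n(\St),X)$. It sends $-1$ to $\Delta_n$, and $p\theta(k)$ is the class of the rotation $k$. Since $\Delta_n\neq 1$, and a rotation that fixes three points is trivial, $\theta$ is injective. Its image is $p^{-1}(R)$. Changing the basepoint, we obtain a conjugacy class of subgroups of $B_n(\St)$ isomorphic to $R^*$, which we denote by $[R,X]$. As $\SO$ is connected, this class is unchanged if $R$ and $X$ are rotated together.
\item\label{it:move} \emph{If $Y\in D_n(\St)$ is $R$-invariant and contains the same special points as $X$, then $[R,X]=[R,Y]$.} Indeed, the other points of $X$ and of $Y$ form the same number of free orbits, and the space of free orbits is a connected surface. So $X$ and $Y$ are joined by a path of $R$-invariant sets in $D_n(\St)$, and the two maps $\SU/R^*\to D_n(\St)$ are homotopic.
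\item\label{it:all} \emph{Every finite subgroup $G$ of $B_n(\St)$ lies in a member of some class $[R,X]$.} To see this, apply Theorem~\ref{th:real} to $p(G)$. Since $\psi$ is isotopic to the identity of $\St$, the isomorphism of braid groups that it induces is a change of basepoint. It carries $G$ into $p^{-1}(R)$, where $R$ is the group of rotations that preserve the new basepoint. In particular $\lvert G\rvert\leq 2\cdot n!$, so $G$ lies in a maximal finite subgroup.
\end{enumerate}
\end{rems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Call $R$ \emph{listed} if $R^*$ appears in the statement for the given $n$.

\smallskip
\emph{Step 1: each listed group preserves a set of $n$ points.} For $\dih{2n}$, $C_{n-1}$ and $\dih{2(n-2)}$, take a regular $(n-j)$-gon on the equator together with $j$ of the points $0,\infty$, where $j=0,1,2$ respectively. In general, $R$ preserves a set of $n$ points if and only if $n$ is the sum of a non-negative multiple of $\lvert R\rvert$ and the sizes of some of its special orbits. The possible contributions of the special orbits are:
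\begin{equation}\label{eq:sums}
\begin{aligned}
T&:\quad 0,4,6,8,10,14,\\
O&:\quad 0,6,8,12,14,18,20,26,\\
I&:\quad 0,12,20,30,32,42,50,62.
\end{aligned}
\end{equation}
As $n\geq 3$, the group $T$ preserves such a set whenever $n\equiv 4\bmod 6$, and $O$ and $I$ do so precisely when they are listed.

\smallskip
\emph{Step 2: every maximal finite subgroup comes from a listed group.} By Remarks~\ref{rem:su2}(\ref{it:all}), such a subgroup belongs to a class $[R,X]$. Maximality and Remarks~\ref{rem:su2}(\ref{it:move}) imply the following:
\begin{quote}
$(\ast)$ if $Y\in D_n(\St)$ is $R$-invariant and contains the same special points as $X$, then $R$ is the full rotation group of $Y$.
\end{quote}
In particular $R$ is non-trivial. If $R$ is $O$ or $I$, it is listed by Step~1.

Suppose that $R=T$. If $X$ contains both or neither of the orbits of size $4$, then its special points form an $O$-invariant set. Its remaining points, whose number is a multiple of $12$, may be replaced by free $O$-orbits and at most one $O$-orbit of size $12$. This contradicts~$(\ast)$. So $X$ contains exactly one orbit of size $4$, whence $n\equiv 4\bmod 6$.

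Suppose that $R$ is $C_m$ or $\dih{2m}$. Let $j=\lvert X\cap\{0,\infty\}\rvert$. Then $n-j$ is a positive multiple of $m$, so is at least $2$. Set $\varepsilon=1$ if $1\in X$, and $\varepsilon=-1$ otherwise, and let
\[
Y=\bigl(X\cap\{0,\infty\}\bigr)\cup\{z^{n-j}=\varepsilon\}.
\]
This set is $R$-invariant, and has the same special points as $X$. In the dihedral case, this is because $X$ and $Y$ agree on $\{z^m=1\}$ by the choice of $\varepsilon$, and hence on $\{z^m=-1\}$ by counting modulo $2m$. By~$(\ast)$, $R$ is the full rotation group of $Y$. Since $R$ preserves $\{0,\infty\}$, it is isomorphic to $\dih{2n}$, $C_{n-1}$ or $\dih{2(n-2)}$ according as $j=0$, $1$ or $2$. The unlisted cases all contradict~$(\ast)$. If $j=2$ and $n\in\{4,6\}$, then $Y$ is a square or a regular octahedron, and so has further symmetries. If $j=1$ and $n\in\{3,4\}$, then moving the free orbit to a suitable latitude turns $Y$ into an equilateral triangle or a regular tetrahedron.

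\smallskip
\emph{Step 3: every listed group gives a maximal finite subgroup.} By Step~1, a listed group $R$ gives a subgroup isomorphic to $R^*$. This lies in a maximal finite subgroup, so by Step~2, applying $p$ embeds $R$ in a listed group. It thus suffices to check that no listed group embeds in a different one.

In a listed cyclic or dihedral group, the largest order of an element is $n-j\geq 3$, and every element order other than $2$ divides $n-j$. A number that is at least $3$ cannot divide two of $n,n-1,n-2$, so none of these groups embeds in another. An embedding of one of them in a listed polyhedral group would force $n$ to be even and $n-j\leq 5$. This leaves only $\dih{8}\to T$ for $n=4$ and $C_5\to O$ for $n=6$, both excluded by Lagrange's theorem. Finally, a polyhedral group does not embed in a cyclic or dihedral group, $T$ is never listed together with $O$ or $I$, and $24$ does not divide $60$.
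\end{proof}

The same remarks yield the conjugacy classes.

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
A subgroup $G$ of odd order is the set of elements of odd order of $G\times\langle\Delta_n\rangle$, so it suffices to consider subgroups of even order. Since $-1$ is the only involution of $\SU$, Remarks~\ref{rem:su2}(\ref{it:all}) shows that such a subgroup belongs to a class $[R,X]$. Its isomorphism type determines $R$ up to conjugacy. We therefore fix $R$, and count the possible sets $P$ of special points of $X$, up to rotations that normalise $R$. The number $\lvert P\rvert$ is an invariant of $[R,X]$, as it may be read off from the image of the subgroup in the symmetric group. Moreover, $\lvert P\rvert\equiv n\bmod\lvert R\rvert$.

If $R$ is trivial, cyclic or polyhedral, this congruence determines $P$ up to the normaliser (see~\eqref{eq:sums}), except when $R=C_2$ and $n$ is even, in which case $\lvert P\rvert$ is $0$ or $2$. If $R=\dih{2m}$ with $m\geq 3$, it determines $j\in\{0,2\}$. If $(n-j)/m$ is odd, $P$ contains exactly one of the two orbits of size $m$, and these are exchanged by the normaliser. If $(n-j)/m$ is even, $P$ contains both or neither, which gives two classes. If $R=\dih{4}$, the normaliser permutes the three special orbits arbitrarily, and the number of them in $P$ has the parity of $n/2$, which again gives two classes. None of the groups of Theorem~\ref{th:main} is exceptional.
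\end{proof}

\section{Realisation of the finite subgroups by rotations}\label{sec:real}

In this section, $H$ is a finite subgroup of $\MM_X$. We construct an $H$-invariant length function, use it to define a graph, and then prove Theorem~\ref{th:real}.

\subsection{An invariant length function}

Give $\St\setminus X$ any complete hyperbolic metric of finite area, for example that of a doubled ideal $n$-gon, and write $\St\setminus X=\HH/\Gamma$. Let $V\subset\partial\HH$ be the set of cusps of $\Gamma$. Small disjoint neighbourhoods of the punctures, bounded by horocycles, lift to a locally finite family of disjoint closed horoballs $B_v$, where $v\in V$. For distinct $u,v\in V$, let $uv$ be the geodesic that joins them, and let $\delta(u,v)>0$ be the distance between $B_u$ and $B_v$.

Let $f$ be a homeomorphism of $(\St,X)$. A lift of $f$ to $\HH$ takes paths that run into a given cusp to paths that run into a single cusp, and so induces a permutation of $V$. This permutation is unchanged by a lifted isotopy. It preserves the crossing of geodesics, since for distinct $a,b,c,d\in V$, the geodesics $ac$ and $bd$ are disjoint if and only if there exist disjoint paths from $a$ to $c$ and from $b$ to $d$.

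Let $\widehat\Gamma$ be the group of permutations of $V$ induced by all lifts of all representatives of elements of $H$. The trivial mapping class contributes exactly $\Gamma$, so $\Gamma$ has finite index in $\widehat\Gamma$. Since $\delta$ is $\Gamma$-invariant, we may define
\[
\ell(u,v)=\sum_{\Gamma g\,\in\,\Gamma\backslash\widehat\Gamma}\delta(gu,gv).
\]
This function is symmetric and $\widehat\Gamma$-invariant.

\begin{lem}\label{lem:length}\mbox{}
\begin{enumerate}[(a)]
\item\label{it:finite} The function $\ell$ takes only finitely many values below any given bound.
\item If $ac$ crosses $bd$, then
\begin{equation}\label{eq:quad}
\ell(a,b)+\ell(c,d)<\ell(a,c)+\ell(b,d).
\end{equation}
The same inequality holds with $b$ and $d$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Modulo $\Gamma$, the shortest segment from $B_u$ to $B_v$ starts in a fixed compact set. By local finiteness, only finitely many $\Gamma$-orbits of pairs satisfy a given bound on $\delta$. Since $\ell\geq\delta$ and $\ell$ is $\Gamma$-invariant, the result follows.

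(b) As $\widehat\Gamma$ preserves crossing, it suffices to prove~\eqref{eq:quad} for $\delta$. Let $\beta_v(z)$ be the signed distance from $z\in\HH$ to $\partial B_v$, taken to be negative inside $B_v$. Placing $u$ at $\infty$ and $v$ at $0$ in the upper half-plane, we find that
\[
\beta_u(z)+\beta_v(z)=\delta(u,v)+2\log\bigl(\lvert z\rvert/\operatorname{Im}z\bigr).
\]
So $\beta_u(z)+\beta_v(z)\geq\delta(u,v)$, with equality exactly on $uv$. The point $z$ where $ac$ meets $bd$ does not lie on $ab$, and thus
\[
\delta(a,b)+\delta(c,d)<\beta_a(z)+\beta_b(z)+\beta_c(z)+\beta_d(z)=\delta(a,c)+\delta(b,d).\qedhere
\]
\end{proof}

\subsection{The graph of short arcs}

We call $uv$ an \emph{edge} if there is no $w\in V\setminus\{u,v\}$ for which both $\ell(u,w)$ and $\ell(w,v)$ are strictly less than $\ell(u,v)$. The set of edges is $\widehat\Gamma$-invariant.

\begin{prop}\label{prop:graph}
Any two points of $V$ are joined by a finite chain of edges, and no two edges cross.
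\end{prop}

\begin{proof}
If $uv$ is not an edge, it may be replaced by two geodesics $uw$ and $wv$ on which $\ell$ is smaller. The first assertion follows by induction on $\ell(u,v)$, using Lemma~\ref{lem:length}(\ref{it:finite}).

Suppose that two edges $ac$ and $bd$ cross, where $\ell(a,c)\geq\ell(b,d)$. Since $ac$ is an edge, one of $\ell(a,b)$ and $\ell(b,c)$ is at least $\ell(a,c)$. Exchanging $a$ and $c$ if necessary, we may suppose that $\ell(a,b)\geq\ell(a,c)$. By~\eqref{eq:quad},
\[
\ell(c,d)<\ell(b,d)\leq\ell(a,c).
\]
Since $ac$ is an edge, this forces $\ell(a,d)\geq\ell(a,c)$, and a second application of~\eqref{eq:quad} gives $\ell(b,c)<\ell(b,d)$. But then $w=c$ shows that $bd$ is not an edge.
\end{proof}

\subsection{From the graph to the rotations}

We recall the Alexander method \cite[Sections~1.2.7 and~2.3]{FM}. Consider finitely many essential simple arcs with endpoints in $X$ that are pairwise non-homotopic and have disjoint interiors. If a homeomorphism of $(\St,X)$ permutes their homotopy classes, then it is isotopic relative to $X$ to one that permutes the arcs themselves. If the arcs cut $\St\setminus X$ into discs, then a homeomorphism that preserves each arc with its orientation is isotopic to the identity relative to $X$.

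\begin{proof}[Proof of Theorem~\ref{th:real}]
By Proposition~\ref{prop:graph}, the edges project to disjoint simple geodesic arcs between punctures. These arcs are essential and pairwise non-homotopic, so there are at most $3n-6$ of them. Together with $X$, they form a connected graph $\Lambda\subset\St$. The faces of a connected graph in the sphere are discs. Those of $\Lambda$ are thus ideal polygons, and so have at least three sides. Replace each face by a regular Euclidean polygon with the same number of sides, all of length~$1$. This defines a flat metric on $\St$ with cone points in $X$, and hence a complex structure on $\St$.

Let $h\in H$. Since $\widehat\Gamma$ permutes the edges, $h$ permutes the homotopy classes of the arcs of $\Lambda$, and so has a representative $f$ that preserves $\Lambda$. Now $f$ takes each face to a face, and respects the cyclic order of the sides. The faces being regular, there is an isometry $f'$ that has the same effect as $f$ on the oriented arcs. By the Alexander method, $f'$ also represents $h$, and it is holomorphic because it is an orientation-preserving isometry.

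By uniformisation, there is a biholomorphism $\psi$ from this Riemann surface to $\mathbb{C}\cup\{\infty\}$. Each $\psi f'\psi^{-1}$ is a M\"obius transformation that preserves $\psi(X)$. As $n\geq 3$, the M\"obius transformations that preserve $\psi(X)$ form a finite group. Averaging a Hermitian form shows that this group is conjugate to a group of rotations by a M\"obius transformation, which we absorb into $\psi$.
\end{proof}

\end{document}
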